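\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Aut}{Aut}

\title[Hypersurfaces through a random Galois orbit]{Hypersurfaces through
a random Galois orbit \\ over a finite field}
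\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a point of $\PP^n$ with coordinates in $\FF_{q^r}$. The forms of
degree $d$ over $\FF_q$ which vanish at $P$ are the kernel of a linear map from
a space of dimension $m=\binom{n+d}{d}$ to a space of dimension $r$. We prove
that, for random $P$ and $n\to\infty$, the dimension of this kernel is
distributed as for a random $r\times m$ matrix, uniformly in $q$, $d$ and $r$.
The case $r=m$ proves a conjecture of Asgarli, Love and Yip: the proportion of
points lying on no hypersurface of degree $d$ over $\FF_q$ tends to
$\prod_{i\geq 1}(1-q^{-i})$. We also give an estimate for a fixed smooth
projective variety and large $d$, and we obtain the Cohen--Lenstra distribution
for the corresponding cokernels over the $p$-adic integers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

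Let $\FF=\FF_q$ be a finite field of characteristic $p$, and let $K=\FF_{q^r}$.
Denote by $S_d$ the space of forms of degree $d\geq1$ in $n+1$ variables over
$\FF$, of dimension $m=m_d=\binom{n+d}{d}$. A point $P\in\PP^n(K)$ gives an
$\FF$-linear evaluation map $\ev_P\colon S_d\to K$, defined up to a scalar in
$K^*$. Its kernel is the linear system of hypersurfaces containing the Galois
orbit of $P$, and we put
$$
 h_d(P)=\dim\ker \ev_P\ \geq\ \max(m-r,0).
$$
Let $\mu(q,n,d,r)$ be the proportion of points of $\PP^n(K)$ for which equality
holds. Thus $\mu(q,n,d,m)$ is the proportion of points of $\PP^n(\FF_{q^m})$
which lie on no hypersurface of degree $d$ defined over $\FF$.

It is not obvious that such points exist. Asgarli, Ghioca and Reichstein
\cite{AGR} proved that $\mu(q,n,d,m)>0$ when $q>2$. Asgarli, Love and Yip
\cite{ALY} removed the restriction on $q$ and treated all values of $r$. In
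\cite[Section 8]{ALY} they conjectured that the values of the monomials at a
random point are linearly independent as often as random vectors are, that is,
\begin{equation}\label{eqn:conj}
 \mu(q,n,d,m)\longrightarrow \prod_{i\geq1}(1-q^{-i})
 \qquad\text{as } n,d\to\infty .
\end{equation}

The limit in \eqref{eqn:conj} is known to be universal for large classes of
random matrices with independent entries (see \cite{Wo} and the references
there). The matrix of $\ev_P$ is far from these classes: it has $mr$ entries,
and $P$ depends on only about $nr$ parameters over $\FF$. The usual way to
identify such a distribution is to compute its moments \cite{HB,FK,Wo}. Here the
moments of $q^{h_d}$ can be much larger than those of a random matrix. For
instance, a proportion of about $q^{-r}$ of the points lie on the hyperplane
$x_0=0$, and they have $h_d\geq m_{d-1}$. For $r=m$ and $d\geq 2n$, this already
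makes the second moment exponentially large in $m$.

In this paper, we prove \eqref{eqn:conj} by counting pairs $(P,U)$, where
$U\subset S_d$ is a subspace vanishing at $P$. Over each stratum $\{h_d=a\}$ the
pairs form a family of Grassmannians, and over each $U$ they are the points of
the base locus. We keep only those $U$ whose base locus is geometrically
integral of the expected dimension. The others may have base loci of very large
dimension, but they never need to be described. When $U$ is enlarged one form at
a time, the first base locus which fails to be integral still has the expected
dimension, and it is enough to bound the contribution of these first failures.
The use of Lang--Weil estimates, after setting aside the hypersurfaces which are
not geometrically irreducible, comes from \cite{AGR,ALY}.

Section \ref{sec:counting} collects the counting results that we need, and
Section \ref{sec:criterion} turns the above idea into a criterion for a random
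subspace to have the dimension of a random kernel. In Section
\ref{sec:integral} we bound the proportion of linear systems whose base locus is
not integral, by means of the decoupling method of Poonen \cite{Po}. Related
Bertini theorems, for a fixed variety and $d\to\infty$, are in \cite{BK,CP}. We
need a bound which is also effective for fixed $d$ and large $n$.

Let $\nu_{m,r}$ be the law of the dimension of the kernel of a uniformly random
linear map $\FF^m\to\FF^r$, and let $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$ be the
total variation distance. Section \ref{sec:large-n} contains the main result
(see Theorem \ref{thm:main} and Corollary \ref{cor:conj}).

\medskip
\noindent\textbf{Theorem A.}\ {\em There is an absolute constant $n_0$ such
that, for $n\geq n_0$, for all $q$, $d$, $r$, and for $P$ uniformly distributed
in $\PP^n(\FF_{q^r})$,
$$
 \|\law(h_d(P))-\nu_{m,r}\|\leq q^{-\sqrt n/10}.
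$$
If $r\geq m$, the right hand side can be replaced by $q^{-n/20}$. In particular,
$$
 \Big|\mu(q,n,d,m)-\prod_{i\geq1}(1-q^{-i})\Big|\leq 2q^{-n/20}.
$$}

So \eqref{eqn:conj} holds as soon as $n\to\infty$, with no condition on $d$. We
also obtain the proportion of points whose Hilbert function is maximal in all
degrees at once (see Corollary \ref{cor:hilbert}).

In Section \ref{sec:large-d} we fix the variety and let the degree grow. The
error then decays much faster with the dimension (see Theorem \ref{thm:fixed}).

\medskip
\noindent\textbf{Theorem B.}\ {\em Let $X\subset\PP^N$ be a smooth,
geometrically connected projective variety over $\FF_q$ of dimension $n\geq3$,
and fix $u\in\ZZ$. Put $m=\dim H^0(X,\cO(d))$ and $r=m-u$. Let $h_d(P)$ be the
dimension of the space of sections of $\cO(d)$ vanishing at a uniformly
distributed point $P\in X(\FF_{q^r})$. Then
$$
 \limsup_{d\to\infty}\|\law(h_d(P))-\nu_{m,r}\|\leq
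 168\,q^{(n-2)u-\binom{n-1}{2}} .
$$}

Finally, Section \ref{sec:padic} lifts Theorem A to discrete valuation rings
(see Theorem \ref{thm:padic} and Corollary \ref{cor:CL}).

\medskip
\noindent\textbf{Theorem C.}\ {\em Let $R$ be the unramified extension of
$\ZZ_p$ of degree $m=\binom{n+d}{d}$, and let $x\in R^{n+1}$ be distributed
according to the Haar measure. Let $C(x)$ be the quotient of $R$ by the
$\ZZ_p$-span of the monomials of degree $d$ in $x$. For every finite abelian
$p$-group $G$, as $n\to\infty$ and uniformly in $d$,
$$
 \Prob\big(C(x)\cong G\big)\longrightarrow
 \frac{1}{|\Aut G|}\prod_{i\geq1}(1-p^{-i}).
$$}

Some condition on $n$ is necessary, because $\mu(q,1,d,d+1)\to1$ as
$d\to\infty$. For fixed $n\geq2$ we do not prove that $\mu(q,n,d,m)$ has a limit
as $d\to\infty$. For $n\geq 3$, Theorem B confines its limit points to an
explicit interval around the value in \eqref{eqn:conj}.

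\section{Counting subspaces and points}\label{sec:counting}

\subsection{Grassmannians and random matrices}

We write $\gb{a}{j}$ for the number of $j$-dimensional subspaces of $\FF^a$,
which is zero if $j>a$. The product formula for this number and the $q$-binomial
theorem give
\begin{equation}\label{eqn:gauss}
 \gb{a}{j}\leq 4q^{j(a-j)},\qquad
 \sum_{j=0}^a q^{\binom j2}\gb{a}{j}=\prod_{i=0}^{a-1}(1+q^i)\leq 5q^{\binom a2},
\end{equation}
since $\prod_{i\geq1}(1-2^{-i})>1/4$ and $\prod_{i\geq0}(1+2^{-i})<5$.

\begin{lemma}\label{lem:inversion}
For every function $g\colon\ZZ_{\geq0}\to[0,1]$ there are real numbers $c_j$,
with $|c_j|\leq5q^{\binom j2}$, such that $g(h)=\sum_{j\geq0}c_j\gb{h}{j}$ for
all $h\geq0$.
\end{lemma}

\begin{proof}
M\"obius inversion in the lattice of subspaces \cite[Section 3.10]{St} gives
$$
 c_j=\sum_{a=0}^j(-1)^{j-a}q^{\binom{j-a}{2}}\gb{j}{a}\,g(a),
$$
and the bound follows from \eqref{eqn:gauss}.
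\end{proof}

Let $\Phi\colon\FF^w\to\FF^r$ be a uniformly random linear map, and put $u=w-r$.
A given subspace of dimension $j$ lies in $\ker\Phi$ with probability $q^{-rj}$.
So the expected number of $j$-dimensional subspaces of $\ker\Phi$ is
\begin{equation}\label{eqn:Mj}
 M_j:=\gb{w}{j}q^{-rj}\leq 4q^{j(u-j)} .
\end{equation}
Choosing the rows or the columns of $\Phi$ one after another, we also get
\begin{equation}\label{eqn:fullrank}
 \Prob(\Phi\text{ has maximal rank})=\prod_{i=|u|+1}^{\max(w,r)}(1-q^{-i})
 \geq1-q^{-|u|}.
\end{equation}

\subsection{Points of affine varieties}

The degree of an algebraic set is the sum of the degrees of its geometric
irreducible components.

\begin{theorem}[{\cite[Lemma 2.1 and Theorem 7.1]{CM}}]\label{thm:CM}
Let $Y$ be a closed subset of an affine space, defined over $\FF_Q$, of
dimension $e$ and degree $D$.
\begin{enumerate}
\item[(i)] $\#Y(\FF_Q)\leq DQ^e$.
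\item[(ii)] If $Y$ is geometrically irreducible, $e>0$ and $Q>2(e+1)D^2$, then
$$
 |\#Y(\FF_Q)-Q^e|\leq(D-1)(D-2)Q^{e-1/2}+5D^{13/3}Q^{e-1}.
$$
\end{enumerate}\hfill$\Box$
\end{theorem}

\section{The dimension of a random subspace}\label{sec:criterion}

Let $V$ be a vector space of dimension $m$ over $\FF$, and let $1\leq k\leq m$.
Fix a family $\cP$ of subspaces of $V$ of dimension at most $k$, with $0\in\cP$.

\begin{definition}\label{def:critical}
A subspace $U\subset V$ with $1\leq\dim U\leq k$ is \emph{critical} if
$U\notin\cP$ and some hyperplane of $U$ belongs to $\cP$. For a subspace
$I\subset V$, let $N_j(I)$ be the number of $j$-dimensional members of $\cP$
contained in $I$, and let $B(I)$ be the number of critical subspaces contained
in $I$.
\end{definition}

\begin{lemma}\label{lem:pointwise}
Let $I\subset V$ have dimension $h$, and write $N_j=N_j(I)$ and $B=B(I)$.
\begin{enumerate}
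\item[(i)] If $N_k+B=0$, then $h<k$ and every subspace of $I$ belongs to $\cP$.
\item[(ii)] Let $g$ and $c_j$ be as in Lemma \ref{lem:inversion}, and put
$L=21q^{\binom k2}$. Then
$$
 \Big|g(h)-\sum_{j=0}^{k-1}c_jN_j\Big|\leq L\,(N_k+B).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $B=0$, induction on the dimension shows that all subspaces of $I$ of
dimension at most $k$ belong to $\cP$. If also $N_k=0$, this forces $h<k$, and
(i) follows. In this case $N_j=\gb hj$ for all $j<k$, so both sides of (ii)
vanish.

Now suppose that $N_k+B\geq1$. We claim that
\begin{equation}\label{eqn:claim}
 N_j\leq\gb kj(N_k+B),\qquad 0\leq j<k .
\end{equation}
If $h<k$, this is clear from $N_j\leq\gb hj$. If $h\geq k$, take a member
$U\subset I$ of $\cP$ of dimension $j$, and enlarge it inside $I$, one dimension
at a time, up to dimension $k$. Either we end with a member of $\cP$, or the
first subspace outside $\cP$ that we meet is critical. Hence $U$ is contained in
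one of the subspaces counted by $N_k+B$. Each of these has at most $\gb kj$
subspaces of dimension $j$, which proves \eqref{eqn:claim}.

By \eqref{eqn:claim} and \eqref{eqn:gauss}, the left hand side of (ii) is at
most
$$
 \Big(1+5\sum_{j=0}^{k-1}q^{\binom j2}\gb kj\Big)(N_k+B)
 \leq\big(1+20q^{\binom k2}\big)(N_k+B). \qedhere
$$
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $I$ be a random subspace of $V$, and let $r\geq1$. Suppose that there are
numbers $\beta,\theta\geq0$ and $\Delta\geq1$ such that, for $1\leq j\leq k$:
\begin{enumerate}
\item[(a)] the proportion of $j$-dimensional subspaces of $V$ which are not in
$\cP$ is at most $\beta$;
\item[(b)] $|q^{rj}\,\Prob(U\subset I)-1|\leq\theta$ for all $U\in\cP$ of
dimension $j$;
\item[(c)] $q^{rj}\,\Prob(U\subset I)\leq\Delta$ for all critical $U$ of
dimension $j$.
\end{enumerate}
Let $W\subset V$ be a uniformly random subspace of dimension $w$, independent of
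$I$. Put $u=w-r$, $u_+=\max(u,0)$, $\eta=\theta+\Delta\beta$, and
\begin{equation}\label{eqn:E}
 E=168\,q^{ku-k(k+1)/2}+252\,(k+1)\,\eta\,q^{k^2/2+u_+^2/4}.
\end{equation}
Then $\|\law(\dim(I\cap W))-\nu_{w,r}\|\leq E$. Moreover, $I\cap W$ belongs to
$\cP$ with probability at least $1-E$.
\end{theorem}

\begin{proof}
Write $h$, $N_j$ and $B$ for the invariants of $I\cap W$. A subspace of
dimension $j$ lies in $W$ with probability $\gb wj/\gb mj$. Therefore
$$
 \EE N_j=M_j\,\gb mj^{-1}\sum_{U\in\cP,\ \dim U=j}q^{rj}\,\Prob(U\subset I),
$$
and (a), (b) give $|\EE N_j-M_j|\leq\eta M_j$ for $0\leq j\leq k$. In the same
way, (a) and (c) give $\EE B\leq\eta\Sigma$, where by \eqref{eqn:Mj}
\begin{equation}\label{eqn:Sigma}
 \Sigma:=\sum_{j=0}^kM_j\leq4(k+1)q^{u_+^2/4}.
\end{equation}
In particular $\EE(N_k+B)\leq M_k+2\eta\Sigma\leq E$. The last assertion now
follows from Lemma \ref{lem:pointwise} (i).

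Let $g$ be the indicator function of a set of integers. Since $|c_j|\leq L$ for
$j<k$, taking expectations in Lemma \ref{lem:pointwise} (ii) yields
$$
 \Big|\EE g(h)-\sum_{j=0}^{k-1}c_jM_j\Big|\leq L(M_k+3\eta\Sigma).
$$
We apply the same lemma to the kernel of a uniformly random map
$\Phi\colon W\to\FF^r$, this time with the family of all subspaces of dimension
at most $k$. There are no critical subspaces, and we get
$$
 \Big|\EE g(\dim\ker\Phi)-\sum_{j=0}^{k-1}c_jM_j\Big|\leq LM_k .
$$
The distance between the two laws is thus at most $2LM_k+3L\eta\Sigma$. By
\eqref{eqn:Mj} and \eqref{eqn:Sigma}, this is at most $E$.
\end{proof}

We shall mostly take $w=m$, so that $W=V$. Smaller values of $w$ serve to treat
the case where $r$ is much smaller than $m$.

\section{Linear systems with integral base locus}\label{sec:integral}

\subsection{Points of the base locus}

Let $X\subset\PP^N$ be a smooth, geometrically connected projective variety over
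$\FF$ of dimension $n\geq3$. We call $d\geq1$ \emph{admissible} if every element
of $V=H^0(X,\cO(d))$ is the restriction of a form, and
$$
 H^i(X,\cO(-ad))=0\qquad\text{for } i<n,\ a\geq1 .
$$
All large $d$ are admissible, by Serre vanishing and duality. For $X=\PP^n$, all
$d\geq1$ are admissible. In this section $d$ is admissible and $1\leq k\leq n-2$.

For a subspace $U\subset V$, let $Z(U)\subset X$ be its zero scheme, and let
$\widehat Z(U)\subset\Af^{N+1}$ be the affine cone over it. We write
$\widehat X=\widehat Z(0)$.

\begin{definition}
A subspace $U\subset V$ is \emph{integral} if $Z(U)$ is geometrically integral,
of codimension $\dim U$ in $X$. From now on, $\cP$ is the family of integral
subspaces of dimension at most $k$.
\end{definition}

\begin{lemma}\label{lem:koszul}
Suppose that $\dim U=j\leq k$ and that $Z=Z(U)$ has codimension $j$. Then $Z$ is
geometrically connected, and $H^0(X,\cI_Z(d))=U$.
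\end{lemma}

\begin{proof}
The case $j=0$ is clear. Otherwise we have the Koszul resolution
$$
 0\to\textstyle\bigwedge^jU\otimes\cO(-jd)\to\cdots\to U\otimes\cO(-d)\to\cI_Z\to0 .
$$
The vanishing of $H^i(X,\cO(-id))$ for $1\leq i\leq j$ gives $H^1(X,\cI_Z)=0$,
whence $H^0(Z,\cO_Z)=\FF$. After tensoring the resolution with $\cO(d)$, the
same vanishing for $1\leq i\leq j-1$ shows that $U\to H^0(X,\cI_Z(d))$ is
surjective.
\end{proof}

\begin{proposition}\label{prop:points}
Put $Q=q^r$ and $D=d^k\deg X$. Let $U\subset V$ have dimension $j\leq k$.
\begin{enumerate}
\item[(i)] If $U$ is integral and $Q>2(n+2)D^2$, then
$$
 \big|Q^{j-n-1}\,\#\widehat Z(U)(K)-1\big|\leq6D^5Q^{-1/2}.
$$
\item[(ii)] If $U$ is critical, then $\#\widehat Z(U)(K)\leq DQ^{n+1-j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the cone is geometrically irreducible of dimension $n+1-j$ and degree at
most $D$, so Theorem \ref{thm:CM} (ii) applies. In (ii), write $U=U'+\FF f$ with
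$U'$ integral and $f\notin U'$. By Lemma \ref{lem:koszul}, $f$ does not vanish
identically on the geometrically integral scheme $Z(U')$. Hence $\widehat Z(U)$
has dimension $n+1-j$. Its degree is at most $D$ by B\'ezout's theorem, and we
use Theorem \ref{thm:CM} (i).
\end{proof}

\subsection{A uniform Bertini estimate}

The following lemma is a variant of the argument in \cite[Lemma 2.6]{Po}. The
difference is that we allow several of the equations to be redundant, and gain a
factor for each of them.

\begin{lemma}\label{lem:cutting}
Let $Y_0\subset\Af^N\times\Af^a$ be an irreducible closed subvariety over
$\overline\FF$. Let $\gamma_1,\ldots,\gamma_s$ be independent, uniformly random
polynomials over $\FF$ of degree less than $\delta$ in the coordinates of
$\Af^N$. Let $F_i=G_i+\gamma_i^p$ be polynomials on $\Af^N\times\Af^a$ of degree
at most $e$, where $e\geq1$ and $G_i$ is determined by
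$\gamma_1,\ldots,\gamma_{i-1}$. Let $0\leq c\leq s$.

Consider the event that all the $F_i$ vanish on some irreducible $T\subset Y_0$,
of codimension at most $c$, whose projection to $\Af^N$ is not constant. Its
probability is at most
$$
 \deg(Y_0)\,(s+1)^c\,e^c\,q^{-\delta(s-c)} .
$$
\end{lemma}

\begin{proof}
We only consider irreducible subvarieties whose projection to $\Af^N$ is not
constant, and we may assume that $Y_0$ is one of them. On such a subvariety $Y$,
some coordinate of $\Af^N$ is transcendental over $\overline\FF$. So the
polynomials of degree less than $\delta$ which vanish on $Y$ form a subspace of
codimension at least $\delta$. Given $G_i$, the $\gamma_i$ for which $F_i$
vanishes on $Y$ form a coset of this subspace, or the empty set. Hence
\begin{equation}\label{eqn:step}
 \Prob\big(F_i|_Y=0\ \big|\ \gamma_1,\ldots,\gamma_{i-1}\big)\leq q^{-\delta}.
\end{equation}

We construct lists of pairs $(Y,J)$, with $J\subset\{1,\ldots,s\}$, starting
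from the single pair $(Y_0,\emptyset)$. At step $i$ we keep $(Y,J)$ if $F_i$
vanishes on $Y$. Otherwise we replace it by the pairs $(Y',J\cup\{i\})$, where
$Y'$ runs over the components of $Y\cap\{F_i=0\}$ with non-constant projection.
In every pair, $Y$ has codimension $|J|$ in $Y_0$.

Let $D_i(J)$ be the sum of the degrees of the varieties paired with $J$ after
step $i$. For $J\subset\{1,\ldots,i-1\}$, B\'ezout's theorem and
\eqref{eqn:step} give
$$
 D_i(J\cup\{i\})\leq e\,D_{i-1}(J),\qquad
 \EE D_i(J)\leq q^{-\delta}\,\EE D_{i-1}(J).
$$
Thus $\EE D_s(J)\leq\deg(Y_0)\,e^{|J|}q^{-\delta(s-|J|)}$ for all $J$. A variety
$T$ as in the statement is contained in a member of each list, so it forces
$D_s(J)\geq1$ for some $J$ with $|J|\leq c$. There are at most $(s+1)^c$ such
sets $J$.
\end{proof}

\begin{proposition}\label{prop:bertini}
Let $\delta=\lceil d/p\rceil$ and $1\leq j\leq n-2$. The proportion of
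$j$-dimensional subspaces of $V$ which are not integral is at most
$$
 C\,d^{2j}q^{-\delta(n-j)},
$$
where $C$ depends only on $X\subset\PP^N$. For $X=\PP^n$ one can take
$C=(2n)^{2j+2}$.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_j$ be independent, uniformly random forms of degree $d$ on
$\PP^N$, and let $U\subset V$ be the span of their restrictions. Let
$\Gamma\subset Z(U)$ be the locus where their differentials along $X$ are
linearly dependent.

Suppose that $\dim\Gamma\leq n-j-2$. All components of $Z(U)$ have dimension at
least $n-j$, and $Z(U)\setminus\Gamma$ is smooth of dimension $n-j$. So
$\dim U=j$, and $Z(U)$ is a local complete intersection of codimension $j$ which
is smooth in codimension one. It is geometrically normal by Serre's criterion,
and geometrically connected by Lemma \ref{lem:koszul}. Hence $U$ is integral.
Conditioned on $\dim U=j$, the subspace $U$ is uniformly distributed, and this
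conditioning can only increase the probability that $\dim\Gamma\leq n-j-2$. It
is therefore enough to bound $\Prob(\dim\Gamma\geq n-j-1)$.

Cover $X$ by finitely many open sets $X_0$, each of them a principal open subset
of the intersection of $X$ with a standard chart $\Af^N$, such that $n$ of the
affine coordinates, say $x_1,\ldots,x_n$, have differentials which form a basis
of $\Omega_{X_0}$. Embed $X_0$ as a closed subvariety of $\Af^N\times\Af^1$.
Choose polynomial vector fields $\partial_1,\ldots,\partial_n$ whose
restrictions to $X_0$ are dual to $dx_1,\ldots,dx_n$. These choices do not
depend on $d$. We regard the $f_l$ as polynomials of degree at most $d$ on
$\Af^N$.

For $1\leq b\leq j$, let $Y_0=X_0\times\Af^{j-1}$, where $\Af^{j-1}$ is the set
of $(\lambda_1,\ldots,\lambda_j)$ with $\lambda_b=1$. Consider the $s=n+j$
functions on $Y_0$
$$
 F_i=\sum_{l=1}^j\lambda_l\,\partial_if_l\quad(1\leq i\leq n),\qquad
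 F_{n+l}=f_l\quad(1\leq l\leq j).
$$
As $b$ varies, the projections of their common zero sets cover $\Gamma\cap X_0$.
So if $\dim\Gamma\geq n-j-1$, then for some $X_0$ and some $b$ all the $F_i$
vanish on an irreducible $T\subset Y_0$ whose projection to $\Af^N$ has
dimension at least $n-j-1\geq1$. Since $\dim Y_0=n+j-1$, the codimension of $T$
is at most $2j$.

Fix $X_0$ and $b$. As $p(\delta-1)+1\leq d$, we can generate the $f_l$ by
$$
 f_b=f_b^0+\sum_{i=1}^nx_i\gamma_i^p+\gamma_{n+b}^p,\qquad
 f_l=f_l^0+\gamma_{n+l}^p\quad(l\neq b),
$$
where the $f_l^0$ are uniform of degree at most $d$, the $\gamma_i$ are uniform
of degree less than $\delta$, and all of them are independent. On $Y_0$ we have
$F_i=\sum_l\lambda_l\partial_if_l^0+\gamma_i^p$ for $i\leq n$. Thus, once the
$f_l^0$ are fixed, $F_1,\ldots,F_s$ have the form required in Lemma
\ref{lem:cutting}, with $e=d+O_X(1)$. We apply that lemma with $c=2j$, so that
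$s-c=n-j$, and we sum over $X_0$ and $b$. This proves the first bound.

For $X=\PP^n$ we use the $n+1$ standard charts. Then $\deg Y_0=1$ and $e=d$, and
the constant is $(n+1)j(n+j+1)^{2j}\leq(2n)^{2j+2}$.
\end{proof}

\section{Random points of projective spaces of large dimension}
\label{sec:large-n}

In this section $X=\PP^n$ and $V=S_d$. It is convenient to work with a uniformly
random vector $x\in K^{n+1}$, and with
$$
 I(x)=\{f\in S_d\ |\ f(x)=0\}.
$$
Conditioning on $x\neq0$ gives a uniformly random point of $\PP^n(K)$, and it
changes every probability by at most $\Prob(x=0)\leq q^{-n-1}$. We set
$$
 k=\lfloor\sqrt n/2\rfloor,\qquad u_0=\lfloor k/4\rfloor .
$$
The phrase ``for large $n$'' means for $n$ larger than an absolute constant. We
shall use that $m_d\geq nd+1$, as one sees from the monomials $x_0^{d-a}x_i^a$.

\begin{proposition}\label{prop:threshold}
Let $nd/2\leq w\leq m$ and $r\geq w-u_0$. For large $n$, Theorem
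\ref{thm:criterion} applies to $I=I(x)$ with $E\leq q^{-n/18}$.
\end{proposition}

\begin{proof}
We have $\Prob(U\subset I(x))=Q^{-n-1}\,\#\widehat Z(U)(K)$. From
$r\geq nd/2-\sqrt n$ and $d\leq q^d$, we get $Q>2(n+2)d^{2k}$ for large $n$. By
Propositions \ref{prop:points} and \ref{prop:bertini}, the hypotheses (a), (b),
(c) hold with
$$
 \beta=(2nd)^{2k+2}q^{-\delta(n-k)},\qquad
 \theta=6d^{5k}q^{-r/2},\qquad \Delta=d^k .
$$
For large $n$,
$$
 \log_q\theta\leq3+\tfrac52\sqrt n\,d-\tfrac14nd+\tfrac12\sqrt n\leq-\tfrac15n .
$$
Next, $d\leq p\delta\leq q^\delta$, so that $2nd\leq q^{\delta\log_2(4n)}$. For
large $n$ this gives
$$
 \log_q(\Delta\beta)\leq-\delta\big(n-k-(3k+2)\log_2(4n)\big)\leq-\tfrac12n .
$$
Hence $\eta\leq2q^{-n/5}$. Now $u=w-r\leq k/4$ and $k^2\leq n/4$, so
\eqref{eqn:E} gives
$$
 E\leq168\,q^{-k^2/4}+504\,(k+1)\,q^{-n/5+n/8+n/256}.
$$
Since $k^2/4=n/16+O(\sqrt n)$ and $\frac15-\frac18-\frac1{256}>\frac1{15}$, this
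is at most $q^{-n/18}$ for large $n$.
\end{proof}

When $r$ is much smaller than $m$, the moments $M_j$ are too large for a direct
use of Theorem \ref{thm:criterion}. We pass instead to a lower degree and to a
random subsystem.

\begin{proposition}\label{prop:surjective}
Suppose that $m-r>u_0$. For large $n$, the map $\ev_x\colon S_d\to K$ is
surjective with probability at least $1-q^{-u_0}-q^{-n/18}$.
\end{proposition}

\begin{proof}
Let $e\leq d$ be the least positive integer with $m_e\geq r+u_0$. If $\ev_x$ is
surjective on $S_e$, then some coordinate $x_i$ is non-zero, and $\ev_x$ is
surjective on $x_i^{d-e}S_e\subset S_d$. So we may work in degree $e$.

If $e=1$, then $\ev_x\colon S_1\to K$ is a uniformly random linear map, and the
result follows from \eqref{eqn:fullrank}. If $e\geq2$, put $w=r+u_0$. Then
$m_e\geq w>m_{e-1}\geq ne/2$, so Proposition \ref{prop:threshold} applies in
degree $e$ to a random subspace $W\subset S_e$ of dimension $w$. Together with
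\eqref{eqn:fullrank}, it shows that the kernel of $\ev_x|_W$ has dimension $u_0$
with probability at least $1-q^{-u_0}-q^{-n/18}$. In that case $\ev_x(W)=K$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be uniformly distributed in $\PP^n(\FF_{q^r})$. For large $n$ and all
$q$, $d$, $r$, we have $\|\law(h_d(P))-\nu_{m,r}\|\leq q^{-\sqrt n/10}$. If
$m-r\leq u_0$, the distance is at most $q^{-n/20}$.
\end{theorem}

\begin{proof}
If $m-r\leq u_0$, we use Proposition \ref{prop:threshold} with $w=m$. The
distance is at most $q^{-n/18}+q^{-n-1}\leq q^{-n/20}$.

If $m-r>u_0$, then by Proposition \ref{prop:surjective} and
\eqref{eqn:fullrank}, both $\law(\dim I(x))$ and $\nu_{m,r}$ give mass at least
$1-q^{-u_0}-q^{-n/18}$ to the integer $m-r$. The distance is then at most
$q^{-u_0}+q^{-n/18}+q^{-n-1}$. As $u_0\geq\sqrt n/8-2$, this is at most
$q^{-\sqrt n/10}$ for large $n$.
\end{proof}

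\begin{corollary}\label{cor:conj}
For large $n$ and all $q$ and $d$,
$$
 \Big|\mu(q,n,d,m)-\prod_{i\geq1}(1-q^{-i})\Big|\leq2q^{-n/20}.
$$
In particular, the conjecture \eqref{eqn:conj} holds.
\end{corollary}

\begin{proof}
By \eqref{eqn:fullrank}, $\nu_{m,m}(\{0\})=\prod_{i=1}^m(1-q^{-i})$. This
differs from the infinite product by at most $q^{-m}\leq q^{-n}$.
\end{proof}

\begin{corollary}\label{cor:hilbert}
Let $s=\min_{d\geq1}|m_d-r|$. For large $n$, the proportion of
$P\in\PP^n(\FF_{q^r})$ such that $\ev_P\colon S_d\to K$ has maximal rank for
every $d\geq1$ differs from $\prod_{i>s}(1-q^{-i})$ by at most
$3q^{-\sqrt n/10}$.
\end{corollary}

\begin{proof}
Surjectivity of $\ev_P$ passes to higher degrees, and injectivity passes to
lower degrees. So only the least $d\geq1$ with $m_d\geq r$ matters, together
with $d-1$ if $d\geq2$. The minimum $s$ is attained in one of these degrees. In
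the other one, if it exists, the distance to $r$ is at least $n/2$, because
$m_d-m_{d-1}\geq n$. Now apply Theorem \ref{thm:main} and \eqref{eqn:fullrank}
in both degrees.
\end{proof}

\section{Random points of a fixed variety and large degree}\label{sec:large-d}

We return to a smooth, geometrically connected $X\subset\PP^N$ of dimension
$n\geq3$, and we write $m=\dim H^0(X,\cO(d))$.

\begin{theorem}\label{thm:fixed}
Fix $u\in\ZZ$ and put $r=m-u$. Let $P$ be uniformly distributed in
$X(\FF_{q^r})$, and let $h_d(P)$ be the dimension of the space of sections of
$\cO(d)$ which vanish at $P$. Then
$$
 \limsup_{d\to\infty}\|\law(h_d(P))-\nu_{m,r}\|\leq168\,q^{(n-2)u-\binom{n-1}2}.
$$
\end{theorem}

\begin{proof}
Take $k=n-2$ and $w=m$. Let $x$ be uniformly distributed in $\widehat X(K)$, and
let $I\subset V$ be the space of sections vanishing at $x$. Then
$$
 \Prob(U\subset I)=\#\widehat Z(U)(K)\big/\#\widehat X(K).
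$$
As $d\to\infty$, the integer $r$ grows like a positive multiple of $d^n$, while
$D=d^k\deg X$ grows polynomially. So Proposition \ref{prop:points}, applied both
to $U$ and to the zero subspace, gives (b) with $\theta\to0$ and (c) with
$\Delta=2D$. Proposition \ref{prop:bertini} gives (a) with
$\beta=O(d^{2k}q^{-2d/p})$. Hence $\eta\to0$, and only the first term of
\eqref{eqn:E} remains in the limit. Finally, $\Prob(x=0)\to0$, and conditioning
on $x\neq0$ gives a uniformly random point of $X(K)$.
\end{proof}

\begin{corollary}\label{cor:fixed}
For $n\geq3$ and every $q$,
$$
 \limsup_{d\to\infty}\Big|\mu(q,n,d,m)-\prod_{i\geq1}(1-q^{-i})\Big|
 \leq168\,q^{-\binom{n-1}2}.
$$\hfill$\Box$
\end{corollary}

For instance, when $q=2$ and $n=10$ the right hand side is less than
$3\cdot10^{-9}$. So for all large $d$ the proportion $\mu(2,10,d,m)$ lies
between $0.288788$ and $0.288789$.

\begin{remark}
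A proof of convergence for fixed $n$ along these lines would need subspaces $U$
of arbitrarily large dimension. For $\dim U\geq n$ the general base locus is
finite or empty, and Theorem \ref{thm:CM} gives no asymptotic information.
\end{remark}

\section{Cokernels over discrete valuation rings}\label{sec:padic}

Let $\cO$ be a complete discrete valuation ring with uniformizer $\pi$ and
residue field $\FF$. Let $R$ be its unramified extension of degree $r$, whose
residue field is $K$. For $x\in R^{n+1}$, let $C(x)$ be the cokernel of the
evaluation map
$$
 \ev_x\colon\cO[x_0,\ldots,x_n]_d\longrightarrow R .
$$
For $h\geq\max(m-r,0)$, let $\kappa_h$ be the law of the isomorphism class of
the cokernel of $\pi T$, where $T$ is a Haar random $(r-m+h)\times h$ matrix
over $\cO$. We keep the notation of Section \ref{sec:large-n}.

We call $\bar x\in K^{n+1}$ \emph{regular} if the gradients at $\bar x$ of a
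basis of $I(\bar x)$ are linearly independent over $K$.

\begin{lemma}\label{lem:lift}
Let $\bar x$ be regular, with $\dim I(\bar x)=h$, and let $x$ be Haar
distributed among the lifts of $\bar x$. Then $C(x)$ has law $\kappa_h$. The
same is true for the cokernel of a Haar random lift of any $r\times m$ matrix
over $\FF$ whose kernel has dimension $h$.
\end{lemma}

\begin{proof}
Fix a lift $x^0$ of $\bar x$. Choose a basis $e_1,\ldots,e_{m-h},f_1,\ldots,f_h$
of the forms of degree $d$ over $\cO$ such that the $f_l$ reduce to a basis of
$I(\bar x)$. The elements $e_i(x^0)$ are independent modulo $\pi$, so they can
be completed to an $\cO$-basis of $R$. Write $x=x^0+\pi y$, with
$y\in R^{n+1}\cong\cO^{r(n+1)}$. The matrix of $\ev_x$ is
\begin{equation}\label{eqn:block}
 \begin{pmatrix}1+\pi A_{11}&\pi A_{12}\\ \pi A_{21}&\pi A_{22}\end{pmatrix},
\end{equation}
where the entries of the blocks are polynomials over $\cO$ in the coordinates of
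$y$. Its cokernel is that of $\pi T(y)$, where
$$
 T=A_{22}-\pi A_{21}(1+\pi A_{11})^{-1}A_{12}.
$$
By Taylor's formula,
$$
 \pi^{-1}f_l(x)=\pi^{-1}f_l(x^0)+\nabla f_l(x^0)\cdot y+\pi\,(\text{a polynomial in }y).
$$
As $\bar x$ is regular, the map $y\mapsto(\nabla f_l(x^0)\cdot y)_l$ from
$R^{n+1}$ to $R^h$ is surjective. Hence $T(y)=T_0+\ell(y)+\pi\Psi(y)$, where
$T_0$ is constant, $\ell$ is $\cO$-linear and surjective onto the
$(r-m+h)\times h$ matrices, and $\Psi$ preserves congruences modulo every power
of $\pi$. It follows that, for all $a\geq0$,
$$
 T(y+\pi^az)\equiv T(y)+\pi^a\ell(z)\pmod{\pi^{a+1}} .
$$
So $y$ modulo $\pi^a$ determines $T$ modulo $\pi^a$, and the class of $T$ modulo
$\pi^{a+1}$ is then uniformly distributed among its lifts. By induction on $a$,
$T$ is Haar distributed.

A Haar random lift of a matrix also takes the form \eqref{eqn:block} in suitable
bases, now with independent Haar distributed blocks. Then $T$ is again Haar
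distributed.
\end{proof}

\begin{theorem}\label{thm:padic}
Let $x$ be Haar distributed in $R^{n+1}$. For large $n$ and all $\cO$, $d$, $r$,
the law of the isomorphism class of $C(x)$ is at distance at most
$q^{-\sqrt n/10}$ from that of the cokernel of a Haar random map
$\cO^m\to\cO^r$.
\end{theorem}

\begin{proof}
If $m-r>u_0$, both cokernels vanish with probability at least
$1-q^{-u_0}-q^{-n/18}$, by Proposition \ref{prop:surjective},
\eqref{eqn:fullrank} and Nakayama's lemma. The result follows as in Theorem
\ref{thm:main}.

Suppose that $m-r\leq u_0$, and let $\bar x$ be the reduction of $x$. By Lemma
\ref{lem:lift}, the distance is at most
$$
 \|\law(\dim I(\bar x))-\nu_{m,r}\|+\Prob(\bar x\text{ is not regular}).
$$
We use Proposition \ref{prop:threshold} with $w=m$. It bounds the first term by
$q^{-n/18}$, and it shows that $I(\bar x)\in\cP$ with probability at least
$1-q^{-n/18}$.

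Let $U\in\cP$ have dimension $j\geq1$. The scheme $Z(U)$ has a smooth point over
$\overline\FF$, so some $j\times j$ minor of the Jacobian matrix of a basis of
$U$ does not vanish identically on $\widehat Z(U)$. By B\'ezout's theorem and
Theorem \ref{thm:CM} (i), this minor has at most $jd^{j+1}Q^{n-j}$ zeros in
$\widehat Z(U)(K)$. Summing over $U$ and using \eqref{eqn:Sigma}, the
probability that $I(\bar x)\in\cP$ and $\bar x$ is not regular is at most
$$
 \sum_{j=1}^k\gb mj\,jd^{j+1}Q^{-j-1}\leq4k(k+1)\,d^{k+1}q^{n/256-r}.
$$
Since $r\geq nd-u_0$, this is at most $q^{-n/2}$ for large $n$. The total
distance is at most $2q^{-n/18}+q^{-n/2}\leq q^{-\sqrt n/10}$.
\end{proof}

\begin{corollary}\label{cor:CL}
Let $\cO=\ZZ_p$ and $r=m$. For every finite abelian $p$-group $G$, as
$n\to\infty$ and uniformly in $d$,
$$
 \Prob\big(C(x)\cong G\big)\longrightarrow\frac1{|\Aut G|}\prod_{i\geq1}(1-p^{-i}).
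$$
\end{corollary}

\begin{proof}
By a theorem of Friedman and Washington \cite{FW}, the right hand side is the
limit, as $m\to\infty$, of the probability that a Haar random $m\times m$ matrix
over $\ZZ_p$ has cokernel isomorphic to $G$. Since $m>n$, the result follows
from Theorem \ref{thm:padic}.
\end{proof}

\end{document}
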